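\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\re}{\operatorname{Re}}

\title{$[Q,R]=0$ and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantization and invariants}
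Consider a compact Lie group $G$, with Lie algebra $\g$, acting on a
compact manifold $M$ and preserving an almost complex structure $J$.
Fix an invariant Hermitian metric on $M$. If $\CE$ is an equivariant
Hermitian vector bundle with an invariant Hermitian connection, we write
$\CA^{p,q}(\CE)$ for the smooth $\CE$-valued forms of type $(p,q)$, and
$\partial$, $\db$ for the components of the covariant exterior
derivative of bidegrees $(1,0)$, $(0,1)$. The Dolbeault--Dirac operator
\[
D=\db+\db^*:\CA^{0,\bullet}(\CE)\to\CA^{0,\bullet}(\CE)
\]
is elliptic, formally self-adjoint and odd. The \emph{quantization}
$Q(M,\CE)$ is the virtual representation of $G$ given by the even part
of $\Ker D$ minus its odd part.

We need only one fact from index theory \cite{AS}.
\begin{itemize}
\item[(H)] For a $G$-invariant elliptic operator $P$ on $M$, the integer
\[
\dim(\Ker P)^G-\dim(\Coker P)^G
\]
depends only on the homotopy class of the principal symbol of $P$ among
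invariant elliptic symbols.
\end{itemize}
The \emph{invariant index} of an odd self-adjoint operator is this
integer for its even-to-odd part. Thus $\dim Q(M,\CE)^G$ is the
invariant index of $D$. By (H), it is the same for all choices of metrics
and connections, and for all the usual versions of the Dolbeault--Dirac
operator.

\subsection{Positive line bundles}
Let $\CL$ be an equivariant Hermitian line bundle with an invariant
Hermitian connection $\nabla$ of curvature $-i\Omega$. For $X\in\g$, let
$VX$ be the vector field $x\mapsto\frac{d}{du}e^{-uX}x|_{u=0}$, and let
$L_X$ be the infinitesimal action on sections. The equivariant
\emph{moment map} $\mu:M\to\g^*$ is defined by the first of the following
equations, and satisfies the second:
\begin{equation}\label{moment}
L_X=\nabla_{VX}+i\langle\mu,X\rangle,\qquad
d\langle\mu,X\rangle=-\Omega(VX,\cdot).
\end{equation}

\begin{definition}
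The bundle $\CL$ is \emph{positive} if $\Omega(v,Jv)>0$ for every
nonzero tangent vector $v$.
\end{definition}

The object of study is the multiplicity
\[
m(k)=\dim Q(M,\CL^k)^G.
\]
It is called \emph{quasi-polynomial for $k\geq1$} if, for some
$\ell\geq1$, it agrees with a polynomial on the positive integers of each
residue class modulo $\ell$.

\begin{example}\label{line}
For $\CL=\mathcal O(1)$ on $\mathbb P^1(\C)$ and $k\geq0$, the space
$Q(M,\CL^k)$ consists of the binary forms of degree $k$. If $G$ is the
diagonal circle in $\mathrm{SU}(2)$, then $m(k)$ is $1$ for even $k$ and
$0$ for odd $k$. If $G=\mathrm{SU}(2)$, then $m(0)=1$ and $m(k)=0$ for
$k\geq1$. So the value $k=0$ has to be excluded below.
\end{example}

This article gives a short proof of the following theorem.

\begin{theorem}\label{main}
Let a compact Lie group $G$ act on a compact almost complex manifold
$(M,J)$, and let $\CL$ be a positive equivariant line bundle. Then
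\begin{itemize}
\item $m(k)$ is quasi-polynomial for $k\geq1$;
\item if $0\notin\mu(M)$, then $m(k)=0$ for all $k\geq1$.
\end{itemize}
\end{theorem}

\begin{remark}
This is the main theorem of Szenes and Vergne \cite{SV}. They assume in
addition that $G$ and $M$ are connected and, for convenience, that a
maximal torus has finitely many fixed points. These assumptions play no
role here. As in \cite{SV}, the value $0$ need not be regular, and
$\Omega$ need not be of type $(1,1)$.
\end{remark}

\subsection{The ideas of the proof}
We do not compute $m(k)$. We show that it satisfies a difference equation
\begin{equation}\label{diff}
\sum_{j=0}^N(-1)^j\binom Nj\,m(k+j\ell)=0\qquad(k\geq1).
\end{equation}
The left hand side is itself an invariant index, that of $D$ with
coefficients in $\CL^k\otimes\wedge^\bullet(\CL^\ell\otimes\C^N)$. So
the task is to deform this operator until it has no invariant solutions.

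Two terms of order zero achieve this. The first is the Koszul
differential of $N$ invariant smooth sections of $\CL^\ell$ which have no
common zero on $\mu^{-1}(0)$. The second comes from conjugating $\db$ by
$e^{t|\mu|^2/2}$. In the square of the deformed operator, the first gives
a large positive potential on $\mu^{-1}(0)$, and the second gives one
everywhere else. The second assertion of Theorem \ref{main} is the case
$N=0$.

The only estimate involved is Theorem \ref{estimate}. It is read off from
an exact global identity, obtained by combining the formulas of Nakano
and Cartan and completing a square.

\subsection{Comments on $[Q,R]=0$ and earlier proofs}
Guillemin and Sternberg \cite{GS} conjectured that $m(1)$ is the
Riemann--Roch number of the reduced space $\mu^{-1}(0)/G$. Meinrenken
proved this when $0$ is a regular value \cite{M2}, and Meinrenken and
Sjamaar treated singular quotients \cite{MS}. Theorem \ref{main} was first
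obtained as a consequence of their work. Other approaches to $[Q,R]=0$
are the analytic one of Tian and Zhang \cite{TZ}, and that of Paradan
\cite{P} and Paradan--Vergne \cite{PV} through transversally elliptic
symbols.

In the opposite direction, Theorem \ref{main} reduces the conjecture to
large $k$, where stationary phase applies; see \cite{M1}, and \cite{L}
for the singular case. This makes a direct proof desirable, and the most
elementary one we know of is that of \cite{SV}. It rearranges the
Atiyah--Bott formula by a decomposition of partition functions, removes
some terms by stationary phase in the Berline--Vergne formula, and
removes others by comparing roots with normal weights. The proof below
uses no index formula, maximal torus or asymptotic expansion. Its
external inputs are (H) and the K\"ahler identities.

The closest earlier work in method is \cite{TZ}. The deformation $D_t$
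used below is due to Tian and Zhang, who were inspired by Witten
\cite{W}. Theorem \ref{estimate} is a global form of their key estimate
\cite[\S2]{TZ}. That estimate concerns forms supported away from
$\mu^{-1}(0)$, and already gives the second assertion of Theorem
\ref{main}. They prove it by a local analysis at the critical points of
$|\mu|^2$ followed by patching, and they reach the reduced space by a
Bismut--Lebeau localization near $\mu^{-1}(0)$. What we add is the
identity \eqref{square}, which replaces the first of these steps, and
the Koszul argument, which makes the second unnecessary for Theorem
\ref{main}.

Some other borrowings should be recorded. Comparing deformed Laplacians
through a Lie derivative is familiar, for circle actions, from Witten's
holomorphic Morse inequalities; see \cite{MW}. Deducing \eqref{diff} from
a Koszul complex imitates the classical treatment of Hilbert functions.
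Lemma \ref{sections} is the smooth counterpart of the fact that a power
of $\CL$ descends to a Mumford quotient. Clifford multiplication by a
nonvanishing section is a standard way to cancel an index, and it occurs
in \cite{SV} for a different section.

\subsection{Contents of the paper}
In \S\ref{sec:prep} we construct the invariant sections, define $D_t$ and
state the estimate. Theorem \ref{main} is deduced in \S\ref{sec:main},
and the estimate is proved in \S\ref{sec:estimate}. The notation is
collected in \S\ref{sec:notation}.

\section{Invariant sections and a deformed operator}\label{sec:prep}

Throughout, $\epsilon(\theta)$ denotes exterior multiplication by
$\theta$, and $\{A,B\}=AB+BA$. In any Hermitian exterior algebra, an
element $\theta$ of degree one satisfies
\begin{equation}\label{clifford}
\{\epsilon(\theta),\epsilon(\theta)^*\}=|\theta|^2.
\end{equation}
We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$, $(\cdot,\cdot)$
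for the $L^2$ norm and product.

\subsection{Sections on the zero level}

\begin{lemma}\label{sections}
There exist $\ell\geq1$, $N\geq0$ and invariant smooth sections
$\sigma_1,\dots,\sigma_N$ of $\CL^\ell$ over $M$ with no common zero on
$\mu^{-1}(0)$. If $\mu^{-1}(0)$ is empty, one can take $N=0$.
\end{lemma}

\begin{proof}
Let $\mu(x)=0$. By \eqref{moment}, the Lie algebra of the stabilizer
$G_x$ acts trivially on $\CL_x$. Hence $G_x$ acts trivially on $\CL_x^n$,
where $n$ is the number of components of $G_x$. A nonzero vector of
$\CL_x^n$ therefore extends to an invariant section over the orbit $Gx$.
Extend it smoothly to $M$ and average over $G$. The result is an
invariant section of $\CL^n$ which is nonzero at $x$. By compactness,
finitely many such sections have no common zero on $\mu^{-1}(0)$.
Replacing them by suitable powers puts them all in one bundle $\CL^\ell$.
\end{proof}

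\subsection{The deformation}
Positivity implies that $\Omega$ is symplectic. Recall that $J$ is
\emph{compatible} with $\Omega$ if $\Omega(\cdot,J\cdot)$ is a Riemannian
metric. The following reduction is standard.

\begin{lemma}\label{compatible}
There is an invariant compatible almost complex structure $J'$ which
defines the same function $m$ as $J$.
\end{lemma}

\begin{proof}
Write $\Omega=g_0(S\cdot,\cdot)$ for an invariant metric $g_0$. Then
$J'=S(-S^2)^{-1/2}$ is invariant and compatible. For $0\leq u\leq1$, the
endomorphism $A_u=(2-u)J'+uJ$ is invertible, because $\Omega(v,A_uv)>0$
for $v\neq0$. Since $A_0=2J'$ and $A_1J'=JA_1$, the invariant almost
complex structures $A_uJ'A_u^{-1}$ form a path from $J'$ to $J$. The maps
$A_u$ identify the corresponding bundles of $(0,\bullet)$-forms, and (H)
applies.
\end{proof}

Since $\mu$ does not depend on $J$, we assume from now on that $J$ is
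compatible, and we give $M$ the metric $\Omega(\cdot,J\cdot)$. Choose an
invariant scalar product on $\g$, and set
\[
h=\tfrac12|\mu|^2,\qquad a=\epsilon(\partial h),\qquad b=\epsilon(\db h).
\]
For $t\geq0$, define invariant operators on $\CL^k$-valued forms by
\[
\partial_t=e^{-th}\partial e^{th}=\partial+ta,\qquad
\db_t=e^{-th}\db e^{th}=\db+tb.
\]
On $\CA^{0,\bullet}(\CL^k)$, put
\[
D_t=\db_t+\db_t^*=D+t(b+b^*).
\]

\begin{theorem}\label{estimate}
For each $k\in\Z$ there is a constant $C_k$ such that
\[
\|D_ts\|^2\geq 2tk\,\big\||\mu|s\big\|^2-C_k\|s\|^2
\]
for all $t\geq0$ and all invariant $s\in\CA^{0,\bullet}(\CL^k)$.
\end{theorem}

The proof is given in \S\ref{sec:estimate}.

\section{A difference equation for multiplicities: the main result}
\label{sec:main}

\begin{proposition}\label{koszul}
If $N\geq0$ invariant smooth sections $\sigma_1,\dots,\sigma_N$ of
$\CL^\ell$, $\ell\geq1$, have no common zero on $\mu^{-1}(0)$, then
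\eqref{diff} holds for every $k\geq1$.
\end{proposition}

\begin{proof}
Let $G$ act trivially on $\C^N$. Regard
$\sigma=(\sigma_1,\dots,\sigma_N)$ as a section of
$\CL^\ell\otimes\C^N$, and form the bundle
\[
\CW=\CL^k\otimes\wedge^\bullet(\CL^\ell\otimes\C^N)
=\bigoplus_{j=0}^N\CL^{k+j\ell}\otimes\wedge^j\C^N.
\]
Grade $\CA^{0,\bullet}(\CW)$ by the parity of $q+j$, where $q$ is the
form degree. The operators $D$ and $D_t$ act summand by summand, and the
invariant index of $D$ is the left hand side of \eqref{diff}.

Define a bundle map $c$ by
\[
c=(-1)^q\big(\epsilon(\sigma)+\epsilon(\sigma)^*\big)
\quad\text{on }\CA^{0,q}(\CW),
\]
where $\epsilon(\sigma)$ acts on the factor
$\wedge^\bullet(\CL^\ell\otimes\C^N)$. It is invariant, odd and
self-adjoint, and $c^2=|\sigma|^2$ by \eqref{clifford}. Because of the
sign $(-1)^q$, it anticommutes with $\epsilon(\theta)$ and
$\epsilon(\theta)^*$ for every $(0,1)$-form $\theta$. It thus
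anticommutes with $b+b^*$ and with the principal symbol of $D$. Hence
\[
B=\{D_t,c\}=\{D,c\}
\]
is a bundle map, independent of $t$.

Now set $P_t=D_t+\sqrt t\,c$. By (H), it has the same invariant index as
$D$. All the exponents $k+j\ell$ are at least $1$. So Theorem
\ref{estimate}, applied to each summand, gives a constant $C$ such that
for every invariant $s$,
\begin{align*}
\|P_ts\|^2&=\|D_ts\|^2+\sqrt t\,(Bs,s)+t\,\big\||\sigma|s\big\|^2\\
&\geq t\int_M\big(2|\mu|^2+|\sigma|^2\big)|s|^2-C(1+\sqrt t)\,\|s\|^2.
\end{align*}
The function $2|\mu|^2+|\sigma|^2$ has no zero on $M$, so it has a
positive minimum $\delta$. As soon as $t\delta>C(1+\sqrt t)$, the kernel
of $P_t$ contains no nonzero invariant element of either parity. The
invariant index is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{koszul} to the sections of Lemma \ref{sections}.
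For $1\leq r\leq\ell$, equation \eqref{diff} says that the sequence
$m(r+n\ell)$, $n\geq0$, has vanishing $N$-th differences. It is therefore
a polynomial in $n$ of degree less than $N$. If $0\notin\mu(M)$, we take
$N=0$, and \eqref{diff} reads $m(k)=0$.
\end{proof}

\begin{example}
For the circle in Example \ref{line}, the zero level is $|x|=|y|$ in
homogeneous coordinates. The single section $xy$ of $\CL^2$ is invariant
and does not vanish there, and \eqref{diff} becomes $m(k)=m(k+2)$. For
$\mathrm{SU}(2)$, the zero level is empty.
\end{example}

\section{The estimate for invariant forms}\label{sec:estimate}

We now prove Theorem \ref{estimate}. All forms take values in $\CL^k$.
For a form $s$ of type $(0,\bullet)$, put
\[
E_t(s)=\|\db_ts\|^2+\|\db_t^*s\|^2-\|\partial_ts\|^2.
\]
Nakano's identity gives $E_0(s)$, and for invariant $s$, Cartan's formula
gives the dependence on $t$. We will repeatedly use that an operator
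which lowers the first degree annihilates $\CA^{0,\bullet}$.

\subsection{Nakano's identity}
The covariant exterior derivative decomposes as
\[
\nabla=\nu+\partial+\db+\bar\nu.
\]
Here $\nu$ and $\bar\nu$ are bundle maps, given by the Nijenhuis tensor,
of bidegrees $(2,-1)$ and $(-1,2)$. As $\Omega$ has type $(1,1)$, the
equation $\nabla^2=-ik\,\epsilon(\Omega)$ yields
\begin{equation}\label{types}
\{\partial,\db\}=-ik\,\epsilon(\Omega)-\{\nu,\bar\nu\},\qquad
\db^2=-\{\partial,\bar\nu\}.
\end{equation}

Let $\Lambda=\epsilon(\Omega)^*$. The K\"ahler identities
\begin{equation}\label{kahler}
[\Lambda,\partial]=i\db^*,\qquad[\Lambda,\db]=-i\partial^*
\end{equation}
hold for scalar forms on any symplectic manifold with a compatible almost
complex structure, integrable or not. This goes back to Weil; see
\cite[Proposition 3.1(4)]{CW}. They hold for $\CL^k$-valued forms too,
as one sees at each point in a unitary frame whose connection form
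vanishes at that point.

\begin{lemma}\label{nakano}
There is a bundle map $R$ such that $E_0(s)=(Rs,s)$ for all
$s\in\CA^{0,\bullet}(\CL^k)$.
\end{lemma}

\begin{proof}
By \eqref{kahler},
\[
\{\db,\db^*\}-\{\partial,\partial^*\}
=-i\{\db,[\Lambda,\partial]\}-i\{\partial,[\Lambda,\db]\}
=-i[\Lambda,\{\partial,\db\}].
\]
By \eqref{types}, the last expression is a bundle map $R$. Apply both
sides to $s$, pair with $s$, and use $\partial^*s=0$.
\end{proof}

\subsection{Cartan's formula}
Let $(X_j)$ be an orthonormal basis of $\g$, and put
\[
\mu_j=\langle\mu,X_j\rangle,\qquad a_j=\epsilon(\partial\mu_j),\qquad
b_j=\epsilon(\db\mu_j).
\]
Then $a=\sum_j\mu_ja_j$ and $b=\sum_j\mu_jb_j$.

\begin{lemma}\label{cartan}
Every invariant $s\in\CA^{0,\bullet}(\CL^k)$ satisfies
\begin{equation}\label{anti}
\{\db,b^*\}s=a^*\partial s+\sum_jb_jb_j^*s+k|\mu|^2s.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $s$ has pure type $(0,q)$. For a real tangent vector
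$w$, the second equation of \eqref{moment} gives
\[
(\partial\mu_j-\db\mu_j)(w)=-i\,d\mu_j(Jw)=i\,\Omega(VX_j,Jw).
\]
So $\partial\mu_j-\db\mu_j$ is $i$ times the $1$-form metrically dual to
$VX_j$. Taking adjoints, we find that contraction with $VX_j$ is
\[
\iota(VX_j)=i(a_j^*-b_j^*).
\]
By Cartan's formula and the first equation of \eqref{moment}, $X_j$ acts
on $\CL^k$-valued forms by $\{\nabla,\iota(VX_j)\}+ik\mu_j$. Since $s$ is
invariant,
\[
\{\nabla,a_j^*-b_j^*\}s+k\mu_js=0.
\]
The operators $a_j^*$ and $b_j^*$ have bidegrees $(-1,0)$ and $(0,-1)$,
and $a_j^*s=0$. The component of type $(0,q)$ of this equation is
therefore
\[
\{\db,b_j^*\}s=a_j^*\partial s+k\mu_js.
\]
Finally, the Leibniz rule gives
$\{\db,\mu_jb_j^*\}=b_jb_j^*+\mu_j\{\db,b_j^*\}$. Summing over $j$ proves
\eqref{anti}.
\end{proof}

\subsection{Completing the square}
\begin{proof}[Proof of Theorem \ref{estimate}]
Let $s\in\CA^{0,\bullet}(\CL^k)$ be invariant, and expand $E_t(s)$ in
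powers of $t$. The coefficient of $t^2$ is
\[
\|bs\|^2+\|b^*s\|^2-\|as\|^2
=\int_M\big(|\db h|^2-|\partial h|^2\big)|s|^2=0,
\]
by \eqref{clifford}, since $a^*s=0$ and $h$ is real. The coefficient of
$t$ is
\[
2\re\big[(\db s,bs)+(\db^*s,b^*s)-(\partial s,as)\big]
=2\re\big(\{\db,b^*\}s-a^*\partial s,\;s\big).
\]
Lemmas \ref{nakano} and \ref{cartan} thus give
\begin{equation}\label{Et}
E_t(s)=(Rs,s)+2t\sum_j\|b_j^*s\|^2+2tk\,\big\||\mu|s\big\|^2.
\end{equation}

Conjugating the second equation of \eqref{types} by $e^{th}$, and using
$\bar\nu s=0$, we get $\db_t^2s=-\bar\nu\,\partial_ts$. Consequently
\begin{align*}
\|D_ts\|^2&=\|\db_ts\|^2+\|\db_t^*s\|^2+2\re(\db_t^2s,s)\\
&=E_t(s)+\|\partial_ts\|^2-2\re(\partial_ts,\bar\nu^*s).
\end{align*}
Completing the square and inserting \eqref{Et}, we arrive at the identity
\begin{multline}\label{square}
\|D_ts\|^2=\|\partial_ts-\bar\nu^*s\|^2+2t\sum_j\|b_j^*s\|^2\\
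+2tk\,\big\||\mu|s\big\|^2+\big((R-\bar\nu\bar\nu^*)s,s\big).
\end{multline}
The first two terms on the right are nonnegative. The bundle map
$R-\bar\nu\bar\nu^*$ does not depend on $t$, and we take $C_k$ to be the
maximum of its norm on $M$. This proves Theorem \ref{estimate}, and the
proof of Theorem \ref{main} is complete.
\end{proof}

\begin{example}
The signs in \eqref{anti} can be checked on Example \ref{line}, with
$G=\mathrm{SU}(2)$ and the round metric. Here $|\mu|$ is constant, so
$a=b=0$. The sphere has area $2\pi$, which gives
$\sum_j|\db\mu_j|^2=2|\mu|^2$. Thus \eqref{anti} says that $ks=0$ for an
invariant section, and that $(k+2)s=0$ for an invariant $(0,1)$-form.
Indeed, $k=0$ and $k=-2$ are exactly the values for which the respective
bundles are equivariantly trivial.
\end{example}

\section{List of notations}\label{sec:notation}

\begin{itemize}
\item $\CL$, $-i\Omega$, $\mu$: the line bundle, its curvature and its
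moment map; $m(k)=\dim Q(M,\CL^k)^G$.
\item $\CA^{p,q}(\CE)$: forms of type $(p,q)$ with values in $\CE$.
\item $\nu,\partial,\db,\bar\nu$: the components of $\nabla$, of
bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$.
\item $h=|\mu|^2/2$; $a,b,a_j,b_j$: exterior multiplication by
$\partial h$, $\db h$, $\partial\mu_j$, $\db\mu_j$.
\item $\partial_t=\partial+ta$, $\db_t=\db+tb$, $D_t=\db_t+\db_t^*$: the
deformed operators.
\item $\sigma_1,\dots,\sigma_N$: the invariant sections of $\CL^\ell$ from
Lemma \ref{sections}.
\item $\CW$, $c$, $P_t$: the Koszul bundle, its Clifford map, and the
operator $D_t+\sqrt t\,c$ (\S\ref{sec:main}).
\end{itemize}

\begin{thebibliography}{MW}

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of
elliptic operators I}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem[CW]{CW} J. Cirici and S. O. Wilson, \emph{Topological and
geometric aspects of almost K\"ahler manifolds via harmonic theory},
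Selecta Math. \textbf{26} (2020); arXiv:1809.01414.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Geometric
quantization and multiplicities of group representations}, Invent. Math.
\textbf{67} (1982), 515--538.

\bibitem[L]{L} Y. Loizides, \emph{Quasi-polynomials and the singular
$[Q,R]=0$ theorem}, SIGMA \textbf{15} (2019), 090; arXiv:1907.06113.

\bibitem[MW]{MW} V. Mathai and S. Wu, \emph{Equivariant holomorphic Morse
inequalities I: a heat kernel proof}, J. Differential Geom. \textbf{46}
(1997), 78--98.

\bibitem[M1]{M1} E. Meinrenken, \emph{On Riemann--Roch formulas for
multiplicities}, J. Amer. Math. Soc. \textbf{9} (1996), 373--389.

\bibitem[M2]{M2} E. Meinrenken, \emph{Symplectic surgery and the
Spin$^c$-Dirac operator}, Adv. Math. \textbf{134} (1998), 240--277.

\bibitem[MS]{MS} E. Meinrenken and R. Sjamaar, \emph{Singular reduction
and quantization}, Topology \textbf{38} (1999), 699--762.

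\bibitem[P]{P} P.-E. Paradan, \emph{Localization of the Riemann--Roch
character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem[PV]{PV} P.-E. Paradan and M. Vergne, \emph{Witten non abelian
localization for equivariant K-theory, and the $[Q,R]=0$ theorem}, Mem.
Amer. Math. Soc. \textbf{261} (2019), no.~1257.

\bibitem[SV]{SV} A. Szenes and M. Vergne, \emph{$[Q,R]=0$ and Kostant
partition functions}, Enseign. Math. \textbf{63} (2017), 471--516;
arXiv:1006.4149.

\bibitem[TZ]{TZ} Y. Tian and W. Zhang, \emph{An analytic proof of the
geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math.
\textbf{132} (1998), 229--259.

\bibitem[W]{W} E. Witten, \emph{Two dimensional gauge theories
revisited}, J. Geom. Phys. \textbf{9} (1992), 303--368.

\end{thebibliography}

\end{document}
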